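\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[DIV=9,oneside,BCOR=0mm]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{innerlettered}{Theorem}
\newenvironment{lettered}[1]{\renewcommand\theinnerlettered{#1}\innerlettered}{\endinnerlettered}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Lio}{Lio}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\RUCB}{RUCB}
\newcommand{\E}{\mathbb{E}}
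\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The uniform Liouville property and random amenable groups]{The uniform Liouville property, invariant measures, and random amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Chaudkhari, Juschenko, and Schneider proved that a countable dense subgroup of the full group of an amenable equivalence relation carries a random walk that is Liouville on almost every orbit. They asked which natural assumptions can replace density, and proposed invariance of the measure as a candidate. We give a necessary and sufficient condition for the existence of such a random walk, and we show that it holds for every subgroup that is amenable in the uniform topology. We then prove that invariance is not enough: the free group $F_2$ has an ergodic probability measure preserving action with amenable orbit equivalence relation for which every random walk is non-Liouville on almost every orbit. The example comes from a compact set of amenable quotients of $F_2$ with no common Liouville measure. \end{abstract}

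\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the extent to which amenability of an orbit equivalence relation can be witnessed by a single random walk on the acting group.

Let a countable group $G$ act on a countable set $Y$, and let $\nu$ be a probability measure on $G$. The action is \emph{$\nu$-Liouville} if the constants are the only bounded functions $\phi \colon Y \to \mathbb{R}$ that are \emph{$\nu$-harmonic}, that is, satisfy
\[ \phi(y) \, = \, \sum\nolimits_{g \in G} \nu(g)\phi(gy) \qquad (y \in Y). \]
A quotient group of $G$ is called $\nu$-Liouville if the action of $G$ on it by left multiplication is.

Kaimanovich and Vershik~\cite{KV} and Rosenblatt~\cite{Ro} proved that $G$ is amenable precisely when it is $\nu$-Liouville for some symmetric $\nu$ whose support generates $G$. Schneider and Thom~\cite{ST} extended this to second-countable topological groups. B\"uhler and Kaimanovich~\cite{BK} obtained a version for measured groupoids, in which the step distribution may vary from point to point.

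For one fixed step distribution, the closest earlier result is due to Chaudkhari, Juschenko, and Schneider~\cite[Theorem~A]{CJS}. Let $R$ be a countable Borel equivalence relation with a non-atomic quasi-invariant probability measure $\mu$, and let $G$ be a countable \emph{dense} subgroup of the full group $[R]$. They show that $R$ is $\mu$-amenable if and only if some symmetric measure with generating support makes the action of $G$ on almost every orbit Liouville. Density is used only to construct the measure. As they point out, it cannot simply be omitted, since the action of a free group on its Poisson boundary is amenable~\cite{Zi} and essentially free. That action has no invariant probability measure. In~\cite[Question~1.1]{CJS} they ask for natural assumptions under which the measure exists, and they suggest invariance of $\mu$. This is the following problem.

\begin{question}[\cite{CJS}]\label{q:main} Suppose that a countable group $G$ acts on a standard probability space preserving the measure, with amenable orbit equivalence relation. Is there a symmetric probability measure $\nu$ with support generating $G$ such that the action on almost every orbit is $\nu$-Liouville? \end{question}

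We first identify the exact condition that replaces density. Below, $\lambda x$ denotes the image of a measure $\lambda$ on $G$ under the map $h \mapsto hx$.

\begin{lettered}{A}[Theorems~\ref{thm:criterion} and~\ref{thm:topological}]\label{thm:A} Let $R$ be a countable Borel equivalence relation on $X$ with a quasi-invariant probability measure $\mu$, and let $G$ be any countable subgroup of $[R]$. \begin{enumerate}
\item[$(1)$] There is a symmetric probability measure $\nu$ of full support on $G$ making almost every $G$-orbit $\nu$-Liouville if and only if, for all finite $E \subseteq G$ and $\epsilon>0$, some probability measure $\lambda$ on $G$ satisfies
\[ \int_X \Vert \lambda gx - \lambda x \Vert_1 \,\mathrm{d}\mu(x) \, < \, \epsilon \qquad (g \in E). \]
\item[$(2)$] If $G$ is amenable in the uniform topology, then such a measure $\nu$ exists. It can be chosen so that, for almost every $x$ and every $n \geq 1$, all $G$-orbits in $[x]_R^{\,n}$ are $\nu$-Liouville.
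\end{enumerate} \end{lettered}

If $R$ is $\mu$-amenable, then $[R]$ is amenable~\cite[Theorem~5.7]{GP}, and so are its dense subgroups. Thus part~(2) contains the existence statement of~\cite[Theorem~A]{CJS}, with a weaker hypothesis and a stronger conclusion. Its proof adapts the methods of~\cite{KV,JZ,ST,CJS}.

Our main result answers Question~\ref{q:main} in the negative. A countable group is \emph{large} if one of its finite index subgroups maps onto $F_2$. Examples are $F_2$ itself and the fundamental groups of closed orientable surfaces of genus at least two.

\begin{lettered}{B}[Theorem~\ref{thm:ergodic}]\label{thm:B} Every large group $\Sigma$ has an ergodic measure preserving action on a non-atomic standard probability space with the following properties. \begin{enumerate}
\item[$(1)$] The orbit equivalence relation $R$ is amenable.
\item[$(2)$] For every probability measure $\nu$ on $\Sigma$, almost every orbit fails to be $\nu$-Liouville.
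\item[$(3)$] The image of $\Sigma$ in $[R]$ has no non-abelian free subgroup.
\end{enumerate} \end{lettered}

No symmetry, moment, or entropy assumption is made on $\nu$. We derive Theorem~\ref{thm:B} from the failure of the Kaimanovich--Vershik theorem for compact families of groups.

\begin{lettered}{C}[Theorem~\ref{thm:family}]\label{thm:C} Let $\Sigma$ be a large group. There are a compact set $\cK$ of amenable quotients of $\Sigma$ and a Borel probability measure $\bp$ on $\cK$ such that, for every probability measure $\nu$ on $\Sigma$, $\bp$-almost every group in $\cK$ fails to be $\nu$-Liouville. \end{lettered}

Consequently, without ergodicity the answer to Question~\ref{q:main} is negative even if every orbit is a Cayley graph of an amenable group. A family of Liouville actions with no common Liouville measure already appears in~\cite[Corollary~3.4]{CJS}, but there the obstruction is non-amenability of the equivalence relation. Theorem~\ref{thm:C} also contrasts with two uniformity results: a compact set of amenable marked groups has F\o lner sets of uniformly bounded radius~\cite[Proposition~3.4]{MS}, and a sequence of amenable marked groups with an amenable limit consists of quotients of one amenable group~\cite[Proposition~5.2]{MOSS}.

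The set $\cK$ is obtained by iterating an operation on finite families of quotients of a free group. The input is a family on which no measure is almost invariant on average. The output has the same property with the same constant, and each of its members has a F\o lner set of prescribed quality. These members come in $k$ types, and the F\o lner set of type $i$ is narrow in the $i$-th of $k$ directions. We show that a measure which is almost invariant in type $i$ is almost invariant under long translations in a typical direction $j$. If it is also almost invariant in type $j$, then in a quotient common to both types it tolerates long translations in both directions at once. The construction makes this incompatible with the assumption on the input. The argument loses a constant factor, which we recover by taking diagonal products.

Some ingredients have precedents. Making conjugates commute by separating their supports in a wreath product goes back to~\cite{NN}, and iterated functors on marked groups are used in~\cite{KP}. The idea of letting two members of a family share a coordinate, which they would prefer to handle differently, resembles lower bounds for universal set cover~\cite{JLNRS}.

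\subsection{Organization} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:A}. The diagonal product argument is given in Section~\ref{sec:amplification}, and the basic operation is studied in Section~\ref{sec:wreath}. In Section~\ref{sec:examples} we iterate it, prove Theorems~\ref{thm:B} and~\ref{thm:C}, and state a question that we leave open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and the Liouville property}

We write $\Prob(Y)$ for the set of probability measures on $Y$, and $\Vert \cdot \Vert$ for the total variation norm, which on a countable set is the $\ell^1$-norm. For probability densities $m,m'$ we have
\begin{equation}\label{eq:hellinger}
\Vert \sqrt{m}-\sqrt{m'} \Vert_2^2 \, \leq \, \Vert m-m' \Vert \, \leq \, 2\Vert \sqrt{m}-\sqrt{m'} \Vert_2 .
\end{equation}
Neither of these distances increases under push-forward. The symbol $\E_{a \in A}$ denotes the average over a finite set $A$. For a measure $\nu$ on a group, $\nu g := \nu * \delta_g$ and $\nu^n$ is the $n$-th convolution power. The next fact is well known, see~\cite{KV} and~\cite[Lemma~1]{JZ}.

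\begin{lemma}\label{lem:lazy} Let a countable group $G$ act on a countable set $Y$, let $\nu \in \Prob(G)$, and put $\bar\nu := \frac12(\delta_1+\nu)$. The action is $\nu$-Liouville if and only if $\Vert \bar\nu^n y-\bar\nu^n y' \Vert \to 0$ for all $y,y' \in Y$. \end{lemma}

\begin{proof} The $\nu$-harmonic functions are the fixed points of the Markov operator $P$ of $\bar\nu$, so the condition is sufficient. The norms in question do not increase with $n$. If they do not tend to zero, there are $c>0$ and $\phi_n \colon Y \to [-1,1]$ with $P^n\phi_n(y)-P^n\phi_n(y') \geq c$. Since
\[ \Vert P^{n+1}-P^n \Vert \, \leq \, 2^{-n-1}\sum\nolimits_j \left| \tbinom{n}{j-1}-\tbinom{n}{j} \right| \, \longrightarrow \, 0, \]
every pointwise cluster point of $(P^n\phi_n)$ is a non-constant bounded harmonic function. \end{proof}

\subsection{Equivalence relations and topological groups}

We refer to~\cite{KM} for background. A countable Borel equivalence relation $R$ on $(X,\mu)$ is \emph{$\mu$-amenable} if there are measures $l_n(x) \in \Prob([x]_R)$, depending on $x$ in a Borel way, such that $\Vert l_n(x)-l_n(y) \Vert \to 0$ for all equivalent $x,y$ in an invariant conull set. The \emph{uniform topology} on $[R]$ is defined by the metric $\mu(\{x \mid gx \neq hx\})$.

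A topological group $G$ is \emph{amenable} if there is a left-invariant mean on the space $\RUCB(G)$ of bounded functions $\phi$ with $\sup_h |\phi(uh)-\phi(h)| \to 0$ as $u \to 1$.

\subsection{Marked groups}

We identify a quotient $\Gamma=\Sigma/N$ of a countable group $\Sigma$ with the normal subgroup $N$. The quotients then form a compact metrizable subspace of $\{0,1\}^\Sigma$. For $m \in \ell^1(\Sigma)$, let $\Vert m \Vert_\Gamma$ be the norm of the push-forward of $m$ to $\Gamma$. If $m$ has finite support, this is a continuous function of $\Gamma$.

Throughout, $\Lambda := \SL_3(\Z)$ and $T$ is a fixed finite generating set of $\Lambda$. This group has property~(T), see~\cite{BHV}. Decomposing a vector into its invariant part and the orthogonal remainder, we obtain a constant $\kappa \geq 1$ such that
\begin{equation}\label{eq:T}
\Vert \pi(g)\xi-\xi \Vert^2 \, \leq \, \kappa \sum\nolimits_{s \in T} \Vert \pi(s)\xi-\xi \Vert^2
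\end{equation}
for all unitary representations $\pi$ of $\Lambda$, all vectors $\xi$, and all $g \in \Lambda$.

Let $F$ be the free group on $S := T_1 \sqcup T_2 \sqcup \{b\}$, where $T_1$ and $T_2$ are copies of $T$, and put $r := |S|$. By a \emph{marked group} we mean a quotient of $F$. The \emph{diagonal product} $\Gamma_1 \otimes \cdots \otimes \Gamma_M$ of marked groups is the image of $F$ in $\Gamma_1 \times \cdots \times \Gamma_M$.

\begin{definition} The \emph{defect} of a Borel probability measure $\bp$ on the space of marked groups is
\[ \dft(\bp) \, := \, \inf_{\nu \in \Prob(F)} \int \E_{s \in S} \Vert \nu s-\nu \Vert_\Gamma \,\mathrm{d}\bp(\Gamma). \]
A marked group $\Gamma$ is \emph{$(\epsilon,K)$-F\o lner} if it has a non-empty subset $U$ with
\begin{equation}\label{eq:folner}
|U| \, \leq \, K \qquad \text{and} \qquad \sum\nolimits_{s \in S} |Us \,\triangle\, U| \, \leq \, \epsilon |U| .
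\end{equation} \end{definition}

The infimum may be restricted to finitely supported $\nu$. The sum in~\eqref{eq:folner} is additive over the connected components of $U$ in the graph with edges $\{u,us\}$. Hence $U$ can be taken connected and, after a left translation, to contain $1$. This has two consequences. First, it suffices to find $U$ in any group containing $\Gamma$. Second, being $(\epsilon,K)$-F\o lner depends only on a ball of bounded radius, and so it is a closed condition.

\section{A criterion for the uniform Liouville property}\label{sec:criterion}

Let a countable group $G$ act in a Borel way on a standard Borel space $X$ with a quasi-invariant probability measure $\mu$. For $\nu \in \Prob(G)$, let $\Lio(\nu)$ be the set of points with a $\nu$-Liouville orbit. It is invariant, and it is Borel by Lemma~\ref{lem:lazy}. For an invariant Borel set $B$, put
\[ I_B(\nu,g) \, := \, \int_B \Vert \nu gx-\nu x \Vert \,\mathrm{d}\mu(x). \]
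This quantity is convex in $\nu$, and
\begin{equation}\label{eq:I}
I_B(\lambda * \nu,g) \, \leq \, I_B(\nu,g), \qquad I_B(\nu h,g) \, \leq \, I_B(\nu,hg)+I_B(\nu,h).
\end{equation}

\begin{theorem}\label{thm:criterion} There is a symmetric $\nu_0 \in \Prob(G)$ of full support such that, for every invariant Borel set $B$, the following are equivalent. \begin{enumerate}
\item[$(1)$] $\mu(B \setminus \Lio(\nu_0))=0$.
\item[$(2)$] $\mu(B \setminus \Lio(\nu))=0$ for some $\nu \in \Prob(G)$.
\item[$(3)$] For all finite $E \subseteq G$ and $\epsilon>0$, there is $\lambda \in \Prob(G)$ with $I_B(\lambda,g)<\epsilon$ for all $g \in E$.
\end{enumerate} In particular, $\mu(\Lio(\nu) \setminus \Lio(\nu_0))=0$ for every $\nu \in \Prob(G)$. \end{theorem}

\begin{proof} Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:lazy} and dominated convergence. Call $B$ \emph{good} if it satisfies~(3). The measure $\lambda$ can then be taken finitely supported.

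Let $B$ and $B'$ be good. Choose a finitely supported $\lambda$ for $B$, $E$, and $\epsilon$. Then choose $\lambda'$ for $B'$, the set $\supp(\lambda)(E \cup \{1\})$, and $\epsilon$. By~\eqref{eq:I} and convexity, $I_{B \cup B'}(\lambda' * \lambda,g)<3\epsilon$ for $g \in E$. Thus finite unions of good sets are good, and by approximation so are countable unions. Let $B_0$ be a good set of maximal measure. It contains every good set up to a null set, so it remains to find $\nu_0$ satisfying~(1) for $B_0$. We follow the scheme of~\cite{KV}.

Let $E_1 \subseteq E_2 \subseteq \cdots$ be finite symmetric sets containing $1$ and exhausting $G$. Choose positive integers $m_1<m_2<\cdots$ with $(1-2^{1-j})^{m_j} \leq 1/j$. Inductively, put
\[ W_j \, := \, (E_j \cup \supp\lambda_1 \cup \cdots \cup \supp\lambda_{j-1})^{m_j} \]
and choose a symmetric finitely supported $\lambda_j$, with $E_j \subseteq \supp \lambda_j$, such that $I_{B_0}(\lambda_j,g) \leq 1/j$ for $g \in W_j$. To obtain $\lambda_j$, take $\lambda$ from~(3), replace it by $\check\lambda * \lambda$, where $\check\lambda(g):=\lambda(g^{-1})$, and mix in a small multiple of the uniform measure on $E_j$.

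Set $\nu_0 := \sum_{j \geq 1} 2^{-j}\lambda_j$, fix $g \in E_j$, and expand $\nu_0^{m_j}$. The terms in which all indices are less than $j$ have total weight at most $1/j$. In any other term, consider the rightmost factor $\lambda_l$ with $l \geq j$. The term is a convex combination of measures $\lambda * \lambda_l h$ with $h,hg \in W_j \subseteq W_l$. Hence~\eqref{eq:I} gives $I_{B_0}(\nu_0^{m_j},g) \leq 4/j$. As $\Vert \nu_0^n gx-\nu_0^n x \Vert$ does not increase with $n$, it tends to zero for all $g \in G$ and almost all $x \in B_0$. Every bounded $\nu_0$-harmonic function on the orbit of such a point is constant. \end{proof}

\begin{theorem}\label{thm:topological} Let $R$ be a countable Borel equivalence relation on $X$ with a quasi-invariant probability measure $\mu$. If a countable subgroup $G$ of $[R]$ is amenable in the uniform topology, then there is a symmetric $\nu \in \Prob(G)$ of full support such that, for almost every $x$ and every $n \geq 1$, all $G$-orbits in $[x]_R^{\,n}$ are $\nu$-Liouville. \end{theorem}

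\begin{proof} After discarding an invariant null set, $G$ acts on the standard Borel space $\widetilde X$ of all finite tuples of pairwise equivalent points. By the Feldman--Moore theorem, $R$ is generated by a Borel action of a countable group $H$. Enumerate the maps $x \mapsto (h_1x,\ldots,h_nx)$, with $n \geq 1$ and $h_i \in H$, as $\tau_1,\tau_2,\ldots$, and put $\tilde\mu := \sum_l 2^{-l}(\tau_l)_*\mu$. A Borel set is $\tilde\mu$-null exactly when, for almost every $x$, it contains no tuple from $[x]_R$. So $\tilde\mu$ is quasi-invariant, and it suffices to check Theorem~\ref{thm:criterion}(3) for $B=\widetilde X$.

Since $h_*\mu \ll \mu$ for $h \in H$, we have $\tilde\mu(\{y \mid uy \neq y\}) \to 0$ as $u \to 1$ in $G$. Let $\widetilde R$ be the orbit equivalence relation of $G$ on $\widetilde X$. For a bounded Borel function $\psi$ on $\widetilde R$, the function $\phi(h) := \int \psi(y,hy)\,\mathrm{d}\tilde\mu(y)$ satisfies
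\[ |\phi(hu)-\phi(h)| \, \leq \, 2\Vert \psi \Vert_\infty \, \tilde\mu(\{y \mid uy \neq y\}). \]
Hence $h \mapsto \phi(h^{-1})$ lies in $\RUCB(G)$. Extend a left-invariant mean on $\RUCB(G)$ to a mean on $\ell^\infty(G)$, approximate it by finitely supported probability measures, and invert these. We get a net $(\lambda_\alpha)$ with $\sum_h \lambda_\alpha(h)(\phi(hg)-\phi(h)) \to 0$ for all such $\phi$ and all $g \in G$. In other words, the functions $(y,y') \mapsto (\lambda_\alpha gy-\lambda_\alpha y)(y')$ tend to zero weakly in $L^1(\widetilde R)$, where $\widetilde R$ carries $\tilde\mu$ times the counting measure on the fibers. By Mazur's theorem, applied to finitely many $g$ at once, a convex combination of the $\lambda_\alpha$ satisfies~(3). \end{proof}

\section{Amplification of the defect}\label{sec:amplification}

In this section we show that any positive defect can be raised to a fixed size, at the price of taking a diagonal product and using longer words. It is essential that the number of factors and the words depend only on the initial lower bound. We write $\bp^{\otimes M}$ for the law of the diagonal product of $M$ independent samples from $\bp$.

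\begin{proposition}\label{prop:amplify} For every $\delta \in (0,1]$ there are $M \geq 1$, a finite quotient $A$ of $\Lambda$, and a map $f \colon A \to F$ with the following property. If $\bp$ is finitely supported and $\dft(\bp) \geq \delta$, then $\bq := \bp^{\otimes M}$ satisfies
\begin{equation}\label{eq:strong}
\int \E_{a,a' \in A} \Vert \nu f(a)-\nu f(a') \Vert_\Gamma \,\mathrm{d}\bq(\Gamma) \, \geq \, 1 \qquad \text{for all } \nu \in \Prob(F).
\end{equation} \end{proposition}

\begin{proof} Let $\Xi$ be the compact space of all families $\omega=(\omega_s)_{s \in S}$ of functions $\omega_s \colon F \to [-1,1]$. The group $F$ acts on it from the right by $(\omega g)_s(h) := \omega_s(gh)$. Consider the closed invariant subset
\[ \Omega \, := \, \left\{ \omega \in \Xi \,\middle|\, \E_{s \in S}\big(\omega_s(hs)-\omega_s(h)\big) \geq \delta \text{ for all } h \in F \right\}. \]
Integrating the functions $\omega \mapsto \omega_s(1)$, we find that
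\begin{equation}\label{eq:Omega}
\E_{s \in S} \Vert ms-m \Vert \, \geq \, \delta \qquad \text{for all } m \in \Prob(\Omega).
\end{equation}

We first choose $A$ and $f$, by the argument behind Kesten's criterion~\cite{Ke}. Given $m \in \Prob(\Omega)$, take a quasi-invariant probability measure $\tilde m$ on $\Omega$ with $m \ll \tilde m$, and let $\pi$ be the Koopman representation on $L^2(\Omega,\tilde m)$. For a unit vector $\xi$, apply~\eqref{eq:Omega} to $|\xi|^2\tilde m$ and use~\eqref{eq:hellinger}. This gives $\E_s \Vert \pi(s)\xi-\xi \Vert^2 \geq \delta^2/4$. Therefore, for
\[ u \, := \, \tfrac12\delta_1+\tfrac{1}{4r}\sum\nolimits_{s \in S}(\delta_s+\delta_{s^{-1}}), \]
the positive operator $\pi(u)$ has norm at most $1-\delta^2/16$. Fix $n$ with $(1-\delta^2/16)^{2n} \leq 1/20$ and put $w := u^n$. With $\xi := (\mathrm{d}m/\mathrm{d}\tilde m)^{1/2}$, we get from~\eqref{eq:hellinger} that
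\[ \sum\nolimits_{g,g'} w(g)w(g') \Vert mg-mg' \Vert \, \geq \, 2-2\Vert \pi(w)\xi \Vert^2 \, \geq \, \tfrac{19}{10}. \]
The measure $w$ does not depend on $m$. As $\Lambda$ has arbitrarily large finite quotients, we can choose one of them, $A$, and a map $f \colon A \to F$ that sends the uniform measure to within $1/10$ of $w$. Then
\[ \E_{a,a' \in A} \Vert mf(a)-mf(a') \Vert \, \geq \, \tfrac32 \qquad \text{for all } m \in \Prob(\Omega). \]

Next we choose $M$. Lipschitz functions of finitely many coordinates are dense in the unit ball of $C(\Xi)$. So for each $m \in \Prob(\Omega)$ there are such functions $\psi_{a,a'} \colon \Xi \to [-1,1]$ with
\begin{equation}\label{eq:tests}
\E_{a,a' \in A} \int \big( \psi_{a,a'}(\omega f(a))-\psi_{a,a'}(\omega f(a')) \big) \,\mathrm{d}m(\omega) \, > \, \tfrac54 .
\end{equation}
This is a weak$^*$ open condition on $m$. By compactness of $\Prob(\Omega)$, the functions $\psi_{a,a'}$ can always be taken from one finite set $\Psi$. Choose a finite set $E \subseteq F$ and $c>0$ such that
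\[ |\psi(\omega)-\psi(\omega')| \, \leq \, c\sum\nolimits_{s \in S,\, g \in E} |\omega_s(g)-\omega'_s(g)| \qquad (\psi \in \Psi), \]
and let $M$ satisfy $cr|E|M^{-1/2} \leq 1/8$.

Now let $\bp$ be finitely supported with $\dft(\bp) \geq \delta$. Give $\bigoplus_{\Gamma \in \supp\bp,\, s \in S} \ell^1(\Gamma)$ the $\ell^1$-norm with weights $\bp(\Gamma)/r$. The push-forwards of $(\nu s-\nu)_{s \in S}$, for $\nu \in \Prob(F)$, form a convex set that misses the open ball of radius $\delta$. By the Hahn--Banach theorem, there is a functional of norm at most one which is at least $\delta$ on this set. It is given by elements $\phi^\Gamma \in \Xi$ such that each $\phi^\Gamma_s$ factors through $\Gamma$. Evaluating at $\nu=\delta_h$ shows that
\[ \Phi \, := \, \sum\nolimits_\Gamma \bp(\Gamma)\phi^\Gamma \, \in \, \Omega . \]

Let $\Gamma_1,\ldots,\Gamma_M$ be independent samples from $\bp$, let $\Gamma$ be their diagonal product, and put $\widehat\Phi := \frac1M\sum_t \phi^{\Gamma_t} \in \Xi$. Each coordinate of $\widehat\Phi$ has variance at most $1/M$, and its mean is the corresponding coordinate of $\Phi$. Hence
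\[ \E\big| \psi(\widehat\Phi h)-\psi(\Phi h) \big| \, \leq \, \tfrac18 \qquad (\psi \in \Psi,\ h \in F). \]
Given $\nu \in \Prob(F)$, let $m \in \Prob(\Omega)$ be its image under $h \mapsto \Phi h$, and choose $\psi_{a,a'} \in \Psi$ as in~\eqref{eq:tests}. The function $h \mapsto \psi_{a,a'}(\widehat\Phi h)$ is bounded by one and factors through $\Gamma$. Testing $\nu f(a)-\nu f(a')$ against it gives
\[ \E\Vert \nu f(a)-\nu f(a') \Vert_\Gamma \, \geq \, \int \big( \psi_{a,a'}(\omega f(a))-\psi_{a,a'}(\omega f(a')) \big) \,\mathrm{d}m(\omega)-\tfrac14 . \]
Averaging over $a$ and $a'$ yields~\eqref{eq:strong}. \end{proof}

\section{A wreath product construction}\label{sec:wreath}

Throughout this section, we fix a finite quotient $A$ of $\Lambda$, a map $f \colon A \to F$, and an integer $L \geq 2$. We put $k := L^2$. To each marked group $\Gamma$ we will associate marked groups $G_1(\Gamma),\ldots,G_k(\Gamma)$.

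We begin with the base group. Choose distinct primes $p_1,\ldots,p_k$ and let $Q_j := \SL_3(\Z/p_j\Z)$. The group $Q := Q_1 \times \cdots \times Q_k \cong \SL_3(\Z/p_1\cdots p_k\Z)$ is a quotient of $\Lambda$. Let $V$ be the free abelian group with basis $e_{j,y}$, where $1 \leq j \leq k$ and $y \in Q_j$. The group $Q$ acts on $V$ by $q \cdot e_{j,y} := e_{j,q_jy}$. Set
\[ \Delta \, := \, V \rtimes Q, \qquad \beta \, := \, \sum\nolimits_{j=1}^k e_{j,1} \, \in \, V . \]
We write $V$ additively, except when we regard its elements as elements of $\Delta$. Define finite symmetric subsets of $V \setminus \{0\}$ by
\[ P_j \, := \, \{ L(e_{j,y}-e_{j,y'}) \mid y,y' \in Q_j,\ y \neq y' \}, \qquad D_i \, := \, \bigcup\nolimits_{j \neq i}(P_i+P_j). \]

Next we define the lamp group. For a group $\Gamma$, let $C(\Gamma) \cong \Gamma^A \rtimes A$ be the group of permutations
\[ (x,\gamma) \, \longmapsto \, (xa,\gamma\phi(x)) \qquad (a \in A,\ \phi \colon A \to \Gamma), \]
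acting on $A \times \Gamma$ from the right. If a homomorphism $F \to \Gamma$ is given, there are two embeddings $\iota,\iota' \colon A \to C(\Gamma)$, namely
\[ (x,\gamma)\iota(a) \, := \, (xa,\gamma), \qquad (x,\gamma)\iota'(a) \, := \, (xa,\gamma f(x)f(xa)^{-1}). \]
The first preserves $\gamma$, and the second preserves $\gamma f(x)$.

For a finite set $D \subseteq V \setminus \{0\}$, consider the wreath product
\[ W_D(\Gamma) \, := \, \Big( \bigoplus\nolimits_{\Delta \times D} C(\Gamma) \Big) \rtimes \Delta, \qquad (z\psi z^{-1})(u,d) \, = \, \psi(z^{-1}u,d). \]
For $a \in A$, let $\hat a$ be the element of the direct sum with
\[ \hat a(1,d) \, := \, \iota(a), \qquad \hat a(d^{-1},d) \, := \, \iota'(a) \qquad (d \in D) \]
and all other coordinates trivial. The map $a \mapsto \hat a$ is a homomorphism, with image $\hat A$. Define $\rho_D \colon F \to W_D(\Gamma)$ as follows: on $T_1$ it is given by $\Lambda \to Q$, on $T_2$ it is given by $\Lambda \to A \to \hat A$, and $\rho_D(b) := \beta$. Let $G_D(\Gamma)$ be the image of $\rho_D$, and abbreviate
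\[ G_i(\Gamma) \, := \, G_{D_i}(\Gamma), \qquad G_d(\Gamma) \, := \, G_{\{d\}}(\Gamma). \]
These definitions are functorial in $\Gamma$. For $d \in D_i$, forgetting coordinates exhibits $G_d(\Gamma)$ as a marked quotient of $G_i(\Gamma)$.

Our first lemma holds for every input group, amenable or not.

\begin{lemma}\label{lem:folner} There is a number $K$ such that $G_i(\Gamma)$ is $(4/L,K)$-F\o lner for every marked group $\Gamma$ and every $i$. \end{lemma}

\begin{proof} Let $B \subseteq V$ be the box in which the coefficients of the $e_{i,y}$ lie in $[0,L)$ and all other coefficients lie in $[0,kL)$. Put $U_0 := BQ \subseteq \Delta$. Since $B$ is $Q$-invariant, $U_0^{-1}U_0 \cap V \subseteq B-B$. Every element of $D_i$ has the coefficient $L$ at some $e_{i,y}$, so $U_0^{-1}U_0 \cap D_i=\emptyset$.

The subgroup $z\hat Az^{-1}$ is supported on the coordinates $(z,d)$ and $(zd^{-1},d)$ with $d \in D_i$. For $z \neq z'$, these supports can meet only if $z^{-1}z' \in D_i$. Thus the subgroups $z\hat Az^{-1}$, $z \in U_0$, commute with one another. They generate a finite group $H$ of order at most $|A|^{|U_0|}$.

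Let $U := HU_0$. This set is invariant under right multiplication by $Q$. It is also invariant under $\hat A$, because $z\hat a=(z\hat az^{-1})z$. Finally, $vq\beta=(v+\sum_j e_{j,q_j})q$, so the proportion of $U$ that leaves $U$ under right multiplication by $\beta$ is at most $\frac1L+\frac{k-1}{kL} \leq \frac2L$. Hence $\sum_s |Us \,\triangle\, U| \leq \frac4L|U|$, and $|U|$ is bounded independently of $\Gamma$. \end{proof}

The second lemma says that the construction preserves amenability in a uniform way.

\begin{lemma}\label{lem:preserve} Let $M \geq 1$. For every $\epsilon>0$ there is $\epsilon'>0$ such that for every $K'$ there is $K$ with the following property. If $\Gamma_1,\ldots,\Gamma_M$ are $(\epsilon',K')$-F\o lner, then $G_i(\Gamma_1 \otimes \cdots \otimes \Gamma_M)$ is $(\epsilon,K)$-F\o lner for every $i$. \end{lemma}

\begin{proof} It suffices to treat one $i$. Put $\Gamma^* := \Gamma_1 \times \cdots \times \Gamma_M$ and $\mathcal{X} := \Delta \times D_i \times A$. The group in question is contained in
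\[ W_{D_i}(\Gamma^*) \, = \, \Big( \bigoplus\nolimits_{\mathcal{X}} \Gamma^* \Big) \rtimes \Delta', \qquad \Delta' \, := \, \Big( \bigoplus\nolimits_{\Delta \times D_i} A \Big) \rtimes \Delta, \]
where the amenable group $\Delta'$ acts by permuting $\mathcal{X}$. Write $\rho_{D_i}(s)=\phi_sz_s$ with $z_s \in \Delta'$. There are $c \geq 1$ and a set $\mathcal{X}_0 \subseteq \mathcal{X}$ of size at most $c$ such that each $\phi_s$ is supported on $\mathcal{X}_0$ and its values are images of words of length at most $c$. The elements $z_s$, the number $c$, and the set $\mathcal{X}_0$ do not depend on $\Gamma_1,\ldots,\Gamma_M$.

Choose a finite non-empty $U' \subseteq \Delta'$ with $\sum_s |U'z_s \,\triangle\, U'| \leq \frac\epsilon2|U'|$, and put $\epsilon' := \epsilon/(4rc^2M)$. Let $U_t \subseteq \Gamma_t$ witness that $\Gamma_t$ is $(\epsilon',K')$-F\o lner. Let $U$ consist of all products $\phi z$, where $z \in U'$ and $\phi$ takes values in $U_1 \times \cdots \times U_M$ on $U'\mathcal{X}_0$ and is trivial elsewhere. We have
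\[ \phi z \cdot \phi_sz_s \, = \, \phi\,(z\phi_sz^{-1}) \cdot zz_s . \]
This element lies in $U$ unless $zz_s \notin U'$, or one of at most $cM$ entries of $\phi$ is moved out of its set $U_t$. A word of length at most $c$ moves at most $c\epsilon'|U_t|$ elements out of $U_t$. Therefore
\[ \sum\nolimits_s |Us \,\triangle\, U| \, \leq \, \big( \tfrac\epsilon2+2rc^2M\epsilon' \big)|U| \, = \, \epsilon|U| , \]
and $|U| \leq (K')^{cM|U'|}|U'|$. \end{proof}

We come to the central estimate. The constant
\[ \delta_0 \, := \, \frac{1}{328^2\,\kappa r} \]
that appears in it is independent of $A$, $f$, and $L$.

\begin{proposition}\label{prop:defect} Let $\bq$ be a finitely supported probability measure on marked groups that satisfies~\eqref{eq:strong}. Let $\Gamma$ have law $\bq$, and let $i \in \{1,\ldots,k\}$ be uniform and independent of $\Gamma$. Then the law of $G_i(\Gamma)$ has defect at least $\delta_0$. \end{proposition}

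\begin{proof} Fix $\nu \in \Prob(F)$ and put
\[ \epsilon \, := \, \E_\Gamma \, \E_i \, \E_{s \in S} \Vert \nu s-\nu \Vert_{G_i(\Gamma)}, \qquad \eta \, := \, \sqrt{\kappa r\epsilon}. \]
We have to show that $\eta \geq 1/328$.

For $D=D_i$ or $D=\{d\}$, let $F$ act by right translations on $\bigoplus_{\Gamma \in \supp\bq} \ell^2(G_D(\Gamma))$. Consider the unit vector whose $\Gamma$-component is the square root of $\bq(\Gamma)$ times the push-forward of $\nu$. Let $\ell_i(g)$, respectively $\ell_d(g)$, be the distance by which $g \in F$ moves this vector. These functions are symmetric and subadditive, and
\begin{equation}\label{eq:monotone}
\ell_d \, \leq \, \ell_i \qquad (d \in D_i),
\end{equation}
because $G_d(\Gamma)$ is a quotient of $G_i(\Gamma)$. We also evaluate them on $\langle Q,\beta \rangle \leq \Delta$ and on $\hat A$, using lifts to $\langle T_1,b \rangle$ and $\langle T_2 \rangle$. The same lifts serve for all $D$ and $\Gamma$.

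Put $\epsilon_i := \sum_s \ell_i(s)^2$. Then $\E_i\epsilon_i \leq r\epsilon$ by~\eqref{eq:hellinger}, and~\eqref{eq:T} gives
\begin{equation}\label{eq:short}
\ell_i(g)^2 \, \leq \, \kappa\epsilon_i \qquad (g \in Q \cup \hat A \cup \{\beta\}).
\end{equation}

\emph{Step 1: long translations in a typical direction.} Fix $i$. Let $q,q' \in Q$ be uniform and independent, and put $v_j := e_{j,q_j}-e_{j,q'_j}$. The vectors $v_1,\ldots,v_k$ are independent, and
\[ v \, := \, v_1+\cdots+v_k \, = \, q\beta q^{-1}q'\beta^{-1}q'^{-1}. \]
So $\ell_i(v)^2 \leq 36\kappa\epsilon_i$ by~\eqref{eq:short}. Taking $q$ and $q'$ that differ in one coordinate, we also see that $\langle Q,\beta \rangle$ contains the subgroup $V^0$ generated by all $e_{j,y}-e_{j,y'}$.

Let $\chi$ be a character of $V^0$. Since $v_j$ is a difference of two independent identically distributed elements of $V^0$, we have $\E\chi(v_j)=1-\alpha_j$ with $\alpha_j \in [0,1]$. Write $\alpha := \sum_j \alpha_j$. By independence,
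\[ \E|\chi(v)-1|^2 \, = \, 2\Big( 1-\prod\nolimits_j(1-\alpha_j) \Big) \, \geq \, 2(1-e^{-\alpha}) \, \geq \, \min\{1,\alpha\}. \]
On the other hand, $|\chi(Lv_j)-1| \leq L|\chi(v_j)-1|$ and $k=L^2$, so
\[ \frac1k\sum\nolimits_j \E|\chi(Lv_j)-1|^2 \, \leq \, \min\Big\{ 4,\frac{2L^2}{k}\alpha \Big\} \, \leq \, 4\,\E|\chi(v)-1|^2 . \]
We integrate this inequality against the spectral measure, for $V^0$, of the vector defining $\ell_i$. The result is
\[ \frac1k\sum\nolimits_j \E\,\ell_i(Lv_j)^2 \, \leq \, 4\,\E\,\ell_i(v)^2 \, \leq \, 144\kappa\epsilon_i . \]
The event $q_j \neq q'_j$ has probability at least $1/2$, and conditionally on it $Lv_j$ is uniform in $P_j$. Since $k/(k-1) \leq 4/3$, we conclude that
\begin{equation}\label{eq:long}
\E_{j \neq i}\,\E_{d \in P_j}\,\ell_i(d)^2 \, \leq \, 384\kappa\epsilon_i .
\end{equation}

\emph{Step 2: a coordinate shared by two groups.} Choose an ordered pair $(i,j)$ of distinct indices uniformly, and then choose $d_i \in P_i$ and $d_j \in P_j$ uniformly. The element $d := d_i+d_j$ lies in both $D_i$ and $D_j$. By~\eqref{eq:monotone},
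\[ \ell_d(d) \, \leq \, \ell_d(d_i)+\ell_d(d_j) \, \leq \, \ell_j(d_i)+\ell_i(d_j). \]
By~\eqref{eq:long} and the Cauchy--Schwarz inequality, each term on the right has expectation at most $\sqrt{384}\,\eta \leq 20\eta$. For $a \in A$, the expectation of $\ell_d(\hat a) \leq \ell_i(\hat a)$ is at most $\eta$ by~\eqref{eq:short}. As $\ell_d(d\hat ad^{-1}) \leq 2\ell_d(d)+\ell_d(\hat a)$, there is a value of $d$ with
\[ \E_{a \in A}\big( \ell_d(\hat a)+\ell_d(d\hat ad^{-1}) \big) \, \leq \, 82\eta . \]
We fix this $d$, which does not depend on $\Gamma$. By~\eqref{eq:hellinger},
\begin{equation}\label{eq:two}
\E_\Gamma\,\E_{a \in A}\big( \Vert \nu\hat a-\nu \Vert_{G_d(\Gamma)}+\Vert \nu d\hat ad^{-1}-\nu \Vert_{G_d(\Gamma)} \big) \, \leq \, 164\eta .
\end{equation}

\emph{Step 3: reading one lamp.} Define $\zeta \colon W_{\{d\}}(\Gamma) \to A \times \Gamma$ by $\zeta(\psi z) := (1,1)\psi(z,d)$. If $\psi'$ lies in the direct sum, then $\zeta(g\psi')=\zeta(g)\psi'(1,d)$ for every $g$. The coordinates of $\hat a$ and $d\hat ad^{-1}$ at $(1,d)$ are $\iota(a)$ and $\iota'(a)$, so
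\[ \zeta(g\hat a) \, = \, \zeta(g)\iota(a), \qquad \zeta(gd\hat ad^{-1}) \, = \, \zeta(g)\iota'(a). \]
Let $m \in \Prob(A \times F)$ be the image of $\nu$ under $\zeta \circ \rho_{\{d\}}$, formed for $\Gamma=F$. By functoriality, the corresponding measure for any $\Gamma$ is the push-forward of $m$ to $A \times \Gamma$. We write $\Vert \cdot \Vert_\Gamma$ also for norms of push-forwards to $A \times \Gamma$. Then~\eqref{eq:two} gives
\begin{equation}\label{eq:iota}
\E_\Gamma\,\E_{a \in A}\big( \Vert m\iota(a)-m \Vert_\Gamma+\Vert m\iota'(a)-m \Vert_\Gamma \big) \, \leq \, 164\eta .
\end{equation}

Let $m_0$ and $m_1$ be the images of $m$ in $F$ under $(x,\gamma) \mapsto \gamma$ and $(x,\gamma) \mapsto \gamma f(x)$. Then
\[ \E_a\,m\iota(a) \, = \, \E_{x \in A}\,\delta_x \otimes m_0, \qquad \E_a\,m\iota'(a) \, = \, \E_{x \in A}\,\delta_x \otimes m_1f(x)^{-1}. \]
The distance between these two measures in $A \times \Gamma$ equals $\E_x \Vert m_0f(x)-m_1 \Vert_\Gamma$. By~\eqref{eq:iota}, its expectation over $\Gamma$ is at most $164\eta$. The measure $m_0$ does not depend on $\Gamma$, so~\eqref{eq:strong} applies to it and yields
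\[ 1 \, \leq \, \E_\Gamma\,\E_{x,x' \in A} \Vert m_0f(x)-m_0f(x') \Vert_\Gamma \, \leq \, 328\eta . \qedhere \] \end{proof}

\section{Random amenable groups and measure preserving actions}\label{sec:examples}

We now iterate the construction of Section~\ref{sec:wreath}, restoring the defect at each stage by Proposition~\ref{prop:amplify}.

\begin{theorem}\label{thm:core} There are a compact set $\cK$ of amenable marked groups and a Borel probability measure $\bp$ on $\cK$ with $\dft(\bp) \geq \delta_0$. \end{theorem}

\begin{proof} Take $M$, $A$, and $f$ from Proposition~\ref{prop:amplify} for $\delta=\delta_0$. For $L \geq 2$ and a finitely supported $\bp$, let $\cO_L\bp$ be the law of $G_i(\Gamma)$, where $\Gamma$ has law $\bp^{\otimes M}$ and $i \in \{1,\ldots,L^2\}$ is uniform and independent of $\Gamma$. This measure is again finitely supported. By Propositions~\ref{prop:amplify} and~\ref{prop:defect},
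\begin{equation}\label{eq:stable}
\dft(\bp) \geq \delta_0 \quad \Longrightarrow \quad \dft(\cO_L\bp) \geq \delta_0 .
\end{equation}

The point mass $\bp_0$ at $F$ has defect at least $\delta_0$. Indeed, let $F_s$ be the set of reduced words ending in $s$. Then $(\nu s)(F_s) \geq 1-\nu(F_{s^{-1}})$, so $\Vert \nu s-\nu \Vert \geq 2(1-\nu(F_s)-\nu(F_{s^{-1}}))$. Averaging over $S$ gives $\dft(\bp_0) \geq 2(r-1)/r \geq 1$.

Call a finitely supported measure $(\epsilon,K)$-F\o lner if all groups in its support are. Suppose that $L_1,\ldots,L_{n-1}$ have been chosen. Applying Lemma~\ref{lem:preserve} $n-1$ times, we find $\epsilon'>0$ such that for every $K'$ there is $K$ for which $\cO_{L_1}\cdots\cO_{L_{n-1}}$ sends $(\epsilon',K')$-F\o lner measures to $(1/n,K)$-F\o lner measures. Choose $L_n \geq \max\{2,4/\epsilon'\}$. By Lemma~\ref{lem:folner}, there is $K_n$ such that $\cO_{L_1}\cdots\cO_{L_n}\bq$ is $(1/n,K_n)$-F\o lner for \emph{every} finitely supported $\bq$.

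Put $\bp_n := \cO_{L_1}\cdots\cO_{L_n}\bp_0$. This measure is $(1/l,K_l)$-F\o lner for all $l \leq n$, and $\dft(\bp_n) \geq \delta_0$ by~\eqref{eq:stable}. Let $\cK$ be the set of marked groups that are $(1/l,K_l)$-F\o lner for all $l$. It is compact and consists of amenable groups. Any weak$^*$ cluster point $\bp$ of $(\bp_n)$ is supported on $\cK$. Finally, $\Gamma \mapsto \Vert \nu s-\nu \Vert_\Gamma$ is continuous for finitely supported $\nu$, so $\dft(\bp) \geq \delta_0$. \end{proof}

To pass from groups to actions, we use Bernoulli shifts. Let $\bp$ be a Borel probability measure on the quotients of a countable group $\Sigma$. Let $Z_\bp$ be the space of pairs $(N,\omega)$, where $N$ is a normal subgroup and $\omega \colon \Sigma \to [0,1]$ induces an injection on $\Sigma/N$. We choose $N$ according to $\bp$ and the values of $\omega$ on its cosets independently and uniformly. The action $g(N,\omega) := (N,\omega(g^{-1}\,\cdot\,))$ preserves this non-atomic measure. The stabilizer of $z=(N,\omega)$ is $N$. Writing $\Gamma(z) := \Sigma/N$, we see that the orbit of $z$ is a copy of $\Gamma(z)$, and $\Vert \nu gz-\nu z \Vert=\Vert \nu g-\nu \Vert_{\Gamma(z)}$.

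For the rest of the section, $\cK$ and $\bp$ are as in Theorem~\ref{thm:core}, and $\Sigma$ is a large group. Finite index subgroups of $F_2$ have arbitrarily large rank. So $\Sigma$ has a normal subgroup $\Sigma_0$ of finite index that maps onto the free group of rank $r+1$, and hence onto both $F$ and $F \wr \Z$. Fix a transversal $\mathcal{T} \ni 1$ with $\Sigma=\mathcal{T}\Sigma_0$.

\begin{theorem}\label{thm:family} There are a compact set $\cK'$ of amenable quotients of $\Sigma$ and a Borel probability measure $\bp'$ on $\cK'$ such that, for every $\nu \in \Prob(\Sigma)$, $\bp'$-almost no group in $\cK'$ is $\nu$-Liouville. \end{theorem}

\begin{proof} Fix a surjection $\theta \colon \Sigma_0 \to F$ and lifts $\tilde s \in \Sigma_0$ of the generators $s \in S$. For $\Gamma=F/N \in \cK$, put
\[ \widetilde\Gamma \, := \, \Sigma \Big/ \bigcap\nolimits_{\tau \in \mathcal{T}} \tau\theta^{-1}(N)\tau^{-1}. \]
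A finite index subgroup of $\widetilde\Gamma$ embeds in $\Gamma^{\mathcal{T}}$, so $\widetilde\Gamma$ is amenable. The map $\Gamma \mapsto \widetilde\Gamma$ is continuous. Let $\cK'$ and $\tilde\bp$ be the images of $\cK$ and $\bp$.

Define $\sigma \colon \Sigma \to F$ by $\sigma(\tau h) := \theta(h)$ for $\tau \in \mathcal{T}$ and $h \in \Sigma_0$. It satisfies $\sigma(g\tilde s)=\sigma(g)s$ and descends to a map $\widetilde\Gamma \to \Gamma$. Thus, for every $\lambda \in \Prob(\Sigma)$,
\[ \int \E_s \Vert \lambda\tilde s-\lambda \Vert_{\widetilde\Gamma} \,\mathrm{d}\bp(\Gamma) \, \geq \, \int \E_s \Vert (\sigma_*\lambda)s-\sigma_*\lambda \Vert_\Gamma \,\mathrm{d}\bp(\Gamma) \, \geq \, \delta_0 . \]
So condition~(3) of Theorem~\ref{thm:criterion} fails for $B=Z_{\tilde\bp}$. Let $\nu_0$ be the measure that this theorem provides for the action on $Z_{\tilde\bp}$. The groups that are not $\nu_0$-Liouville form a set of positive $\tilde\bp$-measure, and we let $\bp'$ be $\tilde\bp$ conditioned on this set. The last assertion of Theorem~\ref{thm:criterion} completes the proof. \end{proof}

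\begin{theorem}\label{thm:ergodic} The group $\Sigma$ has an ergodic measure preserving action on a non-atomic standard probability space such that the orbit equivalence relation is amenable, $\Lio(\nu)$ is null for every $\nu \in \Prob(\Sigma)$, and the image of $\Sigma$ in the full group has no non-abelian free subgroup. \end{theorem}

\begin{proof} We first construct an action of $F \wr \Z$. Let $X := Z_\bp^{\Z}$, with the product measure $\mu$. The $n$-th copy of $F$ acts on the $n$-th coordinate, and the generator $t$ of $\Z$ acts by the shift. We identify $F$ with its zeroth copy. The action preserves $\mu$, and it is ergodic because the shift is.

To check amenability, choose for every $\Gamma \in \cK$ and $n \geq 1$, in a Borel way, a finite non-empty set $U_{\Gamma,n} \subseteq \Gamma$ with $\sum_s |U_{\Gamma,n}s \,\triangle\, U_{\Gamma,n}| \leq |U_{\Gamma,n}|/n$. For $x \in X$, let $l'_n(x)$ be the law of the point obtained by applying to each coordinate $x_j$, $|j| \leq n$, an independent uniform element of $U_{\Gamma(x_j),n}$. Put
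\[ l_n(x) \, := \, \frac1n\sum\nolimits_{j=0}^{n-1} l'_n(t^jx). \]
Then $\Vert l_n(tx)-l_n(x) \Vert \leq 2/n$. For $s \in S$ and $0 \leq j<n$, the points $t^jsx$ and $t^jx$ differ only by the action of $s$ on one coordinate in $[-n,n]$. This does not change the group attached to that coordinate, so $\Vert l_n(sx)-l_n(x) \Vert \leq 1/n$. These bounds hold at every point, and therefore the orbit equivalence relation is amenable.

Write $h \in F \wr \Z$ as $h=t^j(h_n)_{n \in \Z}$ and set $\sigma(h) := h_0$, so that $\sigma(hs)=\sigma(h)s$ for $s \in S$. For almost every $x$, the coordinates of $x$ are pairwise distinct. As $(h_n)_{n \in \Z}$ changes only finitely many of them, the point $hx$ determines $j$. It then determines $h_0x_0$, and hence the image of $\sigma(h)$ in $\Gamma(x_0)$. Consequently, every $\lambda \in \Prob(F \wr \Z)$ satisfies
\begin{equation}\label{eq:final}
\int_X \E_s \Vert \lambda sx-\lambda x \Vert \,\mathrm{d}\mu(x) \, \geq \, \int \E_s \Vert (\sigma_*\lambda)s-\sigma_*\lambda \Vert_\Gamma \,\mathrm{d}\bp(\Gamma) \, \geq \, \delta_0 .
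\end{equation}

Now fix a surjection $\theta \colon \Sigma_0 \to F \wr \Z$, and induce the resulting action of $\Sigma_0$ to an action of $\Sigma$ on $\mathcal{T} \times X$. Explicitly, $g(\tau,x) := (\tau',\theta(h)x)$ if $g\tau=\tau'h$ with $h \in \Sigma_0$. This action is ergodic and measure preserving. The measures $(\tau,x) \mapsto \delta_1 \otimes l_n(x)$ show that its orbit equivalence relation is amenable.

Let $\tilde s \in \Sigma_0$ be a lift of $s \in S$. Given $\lambda \in \Prob(\Sigma)$, let $\lambda'$ be its image under $\tau h \mapsto \theta(h)$. Projecting to $X$, we obtain
\[ \Vert \lambda\tilde s(1,x)-\lambda(1,x) \Vert \, \geq \, \Vert \lambda'sx-\lambda'x \Vert . \]
By~\eqref{eq:final}, condition~(3) of Theorem~\ref{thm:criterion} fails for $B=\mathcal{T} \times X$. Hence no set $\Lio(\nu)$ is conull, and by ergodicity all of them are null.

It remains to exclude free subgroups. Let $\Gamma_\cK$ be the image of $F$ in $\prod_{\Gamma \in \cK}\Gamma$, and let $H \leq F$ be free of rank two. Every $\Gamma \in \cK$ is amenable and so kills a non-trivial element of $H$. By compactness, there are non-trivial $u_1,\ldots,u_n \in H$ such that every $\Gamma \in \cK$ kills one of them. The normal closures of $u_1,\ldots,u_n$ in the free group $H$ have non-trivial intersection, and this intersection dies in $\Gamma_\cK$. Thus $\Gamma_\cK$ has no non-abelian free subgroup. This property passes to subgroups, quotients, extensions, and directed unions. Since $\Sigma_0$ acts on $\mathcal{T} \times X$ through a subgroup of $(\Gamma_\cK \wr \Z)^{\mathcal{T}}$, the image of $\Sigma$ has it as well. \end{proof}

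\begin{remark} The set in Theorem~\ref{thm:family} is necessarily uncountable. Indeed, apply Theorem~\ref{thm:criterion} to $Z_\bq$, where $\bq$ gives positive mass to each member of a countable family of amenable quotients. Each member satisfies condition~(3) separately, so all of them are $\nu_0$-Liouville. \end{remark}

In Theorem~\ref{thm:ergodic}, the exceptional null set depends on $\nu$. In the non-ergodic examples coming from Theorem~\ref{thm:family}, every orbit is Liouville for a measure of its own. We do not know whether this remnant of the Kaimanovich--Vershik theorem holds in general.

\begin{question} Let a countable group act on a standard probability space preserving the measure, with amenable orbit equivalence relation. Is it true that, for almost every $x$, the orbit of $x$ is $\nu_x$-Liouville for some measure $\nu_x$ depending on $x$? \end{question}

\end{document}
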